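\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exterior $H^1$ bounds by an energy method]
{Exterior $H^1$ bounds for log-log blow-up solutions of NLS by an energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer and Roudenko proved that $H^1$ log-log blow-up solutions of $i\partial_tu+\Delta u+|u|^{4/d}u=0$, $d=1,2$, stay bounded in $H^1$ outside every neighborhood of the blow-up point. We give a short proof, based on one local energy inequality for the regularized solution $(1+N(t)^{-4}\Delta^2)^{-1}u$. It needs no Bourgain spaces, bilinear estimates, local smoothing or iteration. Dispersion enters only for $d=2$, through one use of the $L^4$ Strichartz estimate. The same inequality gives an exterior $H^1$ estimate for radial solutions of the 3d quintic equation that concentrate on a sphere.
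\end{abstract}

\maketitle

\section{Introduction}

Let $d=1$ or $d=2$, and let $u\in C([0,T);H^1(\R^d))$ solve the focusing mass-critical Schr\"odinger equation
\begin{equation}\label{E:NLS}
i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|u|^{p-1}u,\quad p=1+\tfrac4d.
\end{equation}
The mass $M(u)=\|u\|_{L^2}^2$, the momentum $\Im\int\bar u\nabla u$ and the energy
$$
E(u)=\int e(u)\,dx,\qquad e(u)=\tfrac12|\nabla u|^2-\tfrac1{p+1}|u|^{p+1},
$$
are constant in time; see Cazenave \cite{Caz}. Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$.

Merle and Rapha\"el \cite{MR1,MR2,MR3,MR4} described the solutions with
\begin{equation}\label{E:class}
E(u)<0,\qquad \Im\int\bar u\nabla u=0,\qquad M(Q)<M(u)<M(Q)+\alpha^*,
\end{equation}
where $\alpha^*$ is a small absolute constant. (For $d=2$ they use a spectral property verified in \cite{FMR}.) Such a solution blows up at a finite time $T$, and from some time $T_0<T$ onward
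\begin{equation}\label{E:loglog}
\|\nabla u(t)\|_{L^2}\sim\Big(\frac{\log|\log(T-t)|}{T-t}\Big)^{1/2}
\end{equation}
with universal constants. By \cite{MR3}, there are also $u^*\in L^2$ and parameters $\lambda(t)\to0$, $x(t)\to x_0\in\R^d$, $\gamma(t)\in\R$ such that
\begin{equation}\label{E:profile}
u(t)-\frac{e^{i\gamma(t)}}{\lambda(t)^{d/2}}\,Q\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\to u^*\quad\text{in }L^2\text{ as }t\nearrow T.
\end{equation}
The point $x_0$ is the \emph{blow-up point}.

The first bounds away from $x_0$, due to Rapha\"el \cite{Rap}, Rapha\"el--Szeftel \cite{RS} and Zwiers \cite{Zw}, retain about half of the derivatives of the initial data; see also Fan \cite{Fan}. Holmer and Roudenko showed that nothing is lost in the energy space.

\begin{theorem}[{\cite[Theorem 1.1]{HR}}]\label{T:main}
Let $d\in\{1,2\}$, and let $u$ be an $H^1$ solution of \eqref{E:NLS} satisfying \eqref{E:class}, with blow-up time $T$ and blow-up point $x_0$. For every $R>0$,
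$$
\sup_{0\le t<T}\|\nabla u(t)\|_{L^2(|x-x_0|\ge R)}<\infty.
$$
\end{theorem}

Our purpose is to give a simpler proof of this theorem.\footnote{On $[T_0,T)$ our bound depends only on $R$ and $T-T_0$, the quantities that also enter the rescaling in \cite[\S3]{HR}. On $[0,T_0]$ the solution is bounded in $H^1(\R^d)$ by continuity.} We deduce it from a local statement that does not mention the ground state.

\begin{theorem}\label{T:local}
Let $d\in\{1,2\}$, and let $u\in C([0,T);H^1(\R^d))$ solve \eqref{E:NLS} with
\begin{equation}\label{E:rate}
\|u(t)\|_{H^1}\le A\,(T-t)^{-0.51}.
\end{equation}
Let $\Omega\subset\R^d$ be measurable, $R>0$, and $\Omega_R=\{x:\dist(x,\Omega)<R\}$. If
\begin{equation}\label{E:small}
\limsup_{t\nearrow T}\int_{\Omega_R}|u(t)|^2\,dx\le\tfrac12,
\end{equation}
then $\|\nabla u(t)\|_{L^2(\Omega)}\le C(A,T,R)$ for $0\le t<T$.
\end{theorem}

In \cite{HR} the method of Theorem \ref{T:main} is then applied to blow-up on a sphere for the 3d quintic equation. We show that our method also gives the exterior $H^1$ estimate in that setting. We do not redo the construction of those solutions, which rests on the modulation analysis of \cite{Rap,RS}.

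Let us describe the argument. The proof in \cite{HR} splits $u$ at frequency $(T-t)^{-3/4}$. High frequencies are handled by iterating bilinear Strichartz estimates in $X_{s,b}$ spaces. Low frequencies require a fractional gain from local smoothing, which uses a gradient bound on the remainder in \eqref{E:profile}, followed by eight further gains on nested regions.

We keep from \cite{HR} the idea of splitting at a frequency $N(t)$ that is far above the blow-up scale and yet integrable in time. We define the splitting $u=v+w$ by an elliptic equation,
$$
v+N^{-4}\Delta^2v=u.
$$
With this choice, the Leibniz rule and Taylor's formula show that $v$ nearly solves \eqref{E:NLS}, apart from a term caused by the growth of $N$, which has a favorable sign. As a result, up to an integrable error, a local energy $\int\chi\,e(v)$ can decrease only by flux through $\supp\nabla\chi$. We use this fact twice. For $\chi=1$ there is no flux, so $E(u)-E(v)$ is bounded above, and this bounds $w$ in $H^1$. For $\chi$ supported near $x_0$, the flux is at most $N(t)$ times the exterior energy, and Gronwall's inequality finishes the proof.

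Several ingredients have precedents. Almost conservation of the energy of a smoothed solution is the principle of the $I$-method \cite{CKSTT}, which grew out of Bourgain's work \cite{Bou}. Colliander--Rapha\"el \cite{CR} used it with a time-dependent frequency in the log-log regime. Our commutator formula is of the kind known in fluid mechanics \cite{Ger,CET}. Lemma \ref{L:weighted} is a weighted inequality in the style of Ogawa--Tsutsumi \cite{OT}. Controlling an exterior flux by means of a higher global norm is also the approach of \cite{RS,Zw,Fan}. There the higher norm comes from the data, while here it comes from the energy difference $E(u)-E(v)$.

Classical inequalities are collected in \S\ref{S:standard}. The local energy inequality and the bound on $w$ are in \S\ref{S:high}, and both theorems are proved in \S\ref{S:speed}. The 3d estimate, which is not used elsewhere, is in \S\ref{S:sphere}.

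\section{Standard inequalities}\label{S:standard}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $\la f,g\ra=\Re\int f\cdot\bar g$. Since $p=5$ or $p=3$, the function $F(z)$ is a homogeneous polynomial in $z,\bar z$. Its real differential is denoted by $F'(z)$.

We use the following cases of the Gagliardo--Nirenberg inequality \cite{Nir}:
\begin{align}
&\|f\|_q^q\lesssim\|f\|_2^{q-s}\|\nabla f\|_2^{s},\quad s=\tfrac d2(q-2) &&(2\le q<\infty),\label{E:GN1}\\
&\|f\|_\infty^{p-1}\lesssim\|f\|_2^{p-2}\|\nabla^2f\|_2,\label{E:GN2}\\
&\|\nabla f\|_{2q}^2\lesssim\|f\|_\infty\|\nabla^2f\|_q &&(q=2,4),\label{E:GN3}\\
&\|f\|_\infty^2\lesssim\|f\|_2\|f'\|_2 &&(d=1),\label{E:GN4}\\
&\|f\|_\infty^3\lesssim\|f\|_2\|\nabla f\|_4^2,\quad \|f\|_\infty^3\lesssim\|f\|_4^2\|\nabla^2f\|_2 &&(d=2).\label{E:GN5}
\end{align}
We also use one Strichartz estimate \cite[Theorem 2.3.3]{Caz}: if $i\partial_tf+\Delta f=G$ on $I\times\R^2$ with $I=[a,b]$, then
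\begin{equation}\label{E:Str}
\|f\|_{L^4(I\times\R^2)}\lesssim\|f(a)\|_2+\|G\|_{L^{4/3}(I\times\R^2)}.
\end{equation}

\begin{lemma}[weighted Gagliardo--Nirenberg]\label{L:weighted}
Let $0\le\phi\le1$ be smooth with bounded gradient. If $f\in H^1$ and $\|f\|_{L^2(\supp\phi)}\le1$, then
$$
\int\phi^4|f|^{p+1}\le\big(\|\phi^2\nabla f\|_2+\|\nabla\phi\|_\infty\big)^2.
$$
\end{lemma}

\begin{proof}
Let $h=\phi^2|f|^2$. By Cauchy--Schwarz, $\frac12\|\nabla h\|_1\le\|\phi^2\nabla f\|_2+\|\nabla\phi\|_\infty$. The integral to be estimated is at most $\|h\|_\infty^2$ if $d=1$, and equals $\|h\|_2^2$ if $d=2$. In both cases this is at most $\frac14\|\nabla h\|_1^2$, because $h\le\frac12\int|\partial_jh|\,dx_j$ for each $j$.
\end{proof}

\section{High-frequency control}\label{S:high}

Let $u$ be as in Theorem \ref{T:local}. The scaling $u\mapsto T^{d/4}u(T^{1/2}x,Tt)$ preserves mass, so we may assume $T=1$. Put $\tau=1-t$ and
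\begin{equation}\label{E:param}
\mu=\tau^{-0.51},\qquad N=N_0\,\tau^{-0.99},\qquad \eta=\mu^{1/2}N^{-1/3}=N_0^{-1/3}\tau^{0.075},
\end{equation}
where $N_0\ge1$ will be chosen in Proposition \ref{P:high}. In this section implicit constants may depend on $A$, but not on $t$ or $N_0$. We have
$$
\|u\|_2\lesssim1,\qquad\|u\|_{H^1}\lesssim\mu,\qquad 1\le\mu^{3/2}\le N.
$$
All errors in the energy inequality will be bounded by
$$
g=W^{p-1}\eta+\tau^{-1}\eta^3,\qquad\text{where}\quad
W(t)=\begin{cases}\mu^{1/2}&\text{if }d=1,\\ \|\nabla u(t)\|_4^{2/3}&\text{if }d=2.\end{cases}
$$

\begin{lemma}[integrability of the error]\label{L:g}
We have $\int_0^1g\,dt\lesssim N_0^{-1/3}$.
\end{lemma}

\begin{proof}
By \eqref{E:param} it suffices to show that $\int_0^1W^{p-1}\tau^{0.075}\,dt\lesssim1$. For $d=1$ this holds because $W^4=\tau^{-1.02}$. For $d=2$, \eqref{E:GN1} gives
$$
\|\nabla F(u)\|_{4/3}\lesssim\|u\|_8^2\|\nabla u\|_2\lesssim\mu^{5/2}=\tau^{-1.275}.
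$$
Let $I_k$ be the time interval on which $2^{-k-1}\le\tau\le2^{-k}$. By \eqref{E:Str},
$$
\|\nabla u\|_{L^4(I_k\times\R^2)}\lesssim2^{0.51k}+2^{-0.75k}\,2^{1.275k}\lesssim2^{0.525k}.
$$
H\"older's inequality gives $\int_{I_k}W^2\,dt\lesssim2^{-2k/3}\,2^{0.7k}=2^{k/30}$. Since $\frac1{30}<0.075$, we can sum over $k\ge0$.
\end{proof}

Now define
$$
P=(1+N^{-4}\Delta^2)^{-1},\qquad v=Pu,\qquad w=u-v=N^{-4}\Delta^2v.
$$
The operator $P$ is a contraction on every $H^s$. By Mikhlin's theorem it is bounded on $L^4$ uniformly in $N$. As $u\in C_tH^1\cap C_t^1H^{-1}$, we have $v\in C_tH^5\cap C_t^1H^3$ on $[0,1)$, which justifies all the computations below. Expanding $\|\nabla v+\nabla w\|_2^2$, we see that
\begin{equation}\label{E:y}
y^2:=\|\nabla u\|_2^2-\|\nabla v\|_2^2=2N^{-4}\|\nabla\Delta v\|_2^2+\|\nabla w\|_2^2.
\end{equation}
The function $y\ge0$ is continuous and $y(0)\le A$. The next three lemmas concern a time at which
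\begin{equation}\label{E:boot}
y(t)\le A+2.
\end{equation}
We will then show that \eqref{E:boot} always holds.

\begin{lemma}[size of $v$ and $w$]\label{L:size}
Under \eqref{E:boot},
\begin{gather}
\|v\|_{H^2}\lesssim N\mu^{1/2},\quad\|v\|_{H^3}\lesssim N^2,\quad\|w\|_2\lesssim N^{-1},\quad\|\nabla w\|_2\lesssim1,\label{E:Sob}\\
\|v\|_\infty^{p-1}+\|F(v)\|_2\lesssim N\mu^{1/2},\qquad\|F(v)\|_{H^1}\lesssim N\mu^{3/2},\label{E:F}\\
\|v\|_\infty\lesssim W,\qquad\|\nabla v\|_\infty\lesssim WN^{2/3},\qquad\|w\|_\infty\lesssim WN^{-1/3}.\label{E:sup}
\end{gather}
\end{lemma}

\begin{proof}
We know that $\|v\|_2\lesssim1$ and $\|v\|_{H^1}\lesssim\mu$. From \eqref{E:y} we get $\|v\|_{H^3}\lesssim N^2$ and $\|\nabla w\|_2\lesssim1$, hence $\|v\|_{H^5}\lesssim N^4$. Interpolation gives $\|v\|_{H^2}\lesssim N\mu^{1/2}$ and $\|v\|_{H^4}\lesssim N^3$, which proves \eqref{E:Sob}. Then \eqref{E:F} follows from \eqref{E:GN2} and $|\nabla F(v)|\lesssim|v|^{p-1}|\nabla v|$.

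For $d=2$, \eqref{E:sup} follows from \eqref{E:GN5} and \eqref{E:Sob}, since $\|\nabla v\|_4+\|\nabla w\|_4\lesssim W^{3/2}$. For $d=1$, \eqref{E:GN4} bounds the three norms by $\mu^{1/2}$, $\mu^{3/4}N^{1/2}$ and $N^{-1/2}$. This suffices because $1\le\mu^{1/4}\le N^{1/6}$.
\end{proof}

\begin{lemma}[commutator]\label{L:comm}
Under \eqref{E:boot}, the function $\rho=PF(u)-F(v)$ satisfies $\|\rho\|_2\lesssim W^{p-1}N^{-4/3}$.
\end{lemma}

\begin{proof}
Since $w=N^{-4}\Delta^2v$,
$$
P^{-1}\rho=\big[F(v+w)-F(v)-F'(v)w\big]-N^{-4}\big[\Delta^2F(v)-F'(v)\Delta^2v\big].
$$
It suffices to estimate the right side in $L^2$. By Taylor's formula and Lemma \ref{L:size}, the first bracket has norm
$$
\lesssim(\|v\|_\infty+\|w\|_\infty)^{p-2}\|w\|_\infty\|w\|_2\lesssim W^{p-1}N^{-4/3}.
$$
In the second bracket the fourth derivatives of $v$ cancel. By the Leibniz rule it is pointwise
$$
\lesssim|v|^{p-2}\big(|\nabla v||\nabla^3v|+|\nabla^2v|^2\big)+|v|^{p-3}|\nabla v|^2|\nabla^2v|+|v|^{p-4}|\nabla v|^4,
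$$
the last term being absent if $p=3$. By \eqref{E:GN3},
$$
\|\nabla v\|_8^2\lesssim\|v\|_\infty\|\nabla^2v\|_4,\qquad\|\nabla^2v\|_4^2\lesssim\|\nabla v\|_\infty\|\nabla^3v\|_2.
$$
Thus each term has $L^2$ norm $\lesssim\|v\|_\infty^{p-2}\|\nabla v\|_\infty\|\nabla^3v\|_2\lesssim W^{p-1}N^{8/3}$.
\end{proof}

\begin{lemma}[local energy inequality]\label{L:energy}
Let $\chi(x)\ge0$ be smooth, and bounded together with its first two derivatives. Put $H=\Delta v+F(v)$. Under \eqref{E:boot},
$$
\frac d{dt}\int\chi\,e(v)\ge-\int|\nabla\chi||\nabla v||H|-Cg,
$$
where $C$ depends only on $A$ and $\|\chi\|_{C^2}$.
\end{lemma}

\begin{proof}
Differentiating $v+N^{-4}\Delta^2v=u$ in time gives
$$
\partial_tv=iH+i\rho+\kappa Pw,\qquad\kappa=4N'/N=3.96\,\tau^{-1}.
$$
We have $\frac d{dt}\int\chi\,e(v)=L(\partial_tv)$, where
$$
L(f)=\la\chi\nabla v,\nabla f\ra-\la\chi F(v),f\ra=-\la\chi H+\nabla\chi\cdot\nabla v,f\ra.
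$$
Since $\la\chi H,iH\ra=0$, we have $|L(iH)|\le\int|\nabla\chi||\nabla v||H|$. By Lemmas \ref{L:size} and \ref{L:comm},
$$
|L(i\rho)|\lesssim N\mu^{1/2}\cdot W^{p-1}N^{-4/3}=W^{p-1}\eta.
$$
For the remaining term put $z=Pv$, so that $Pw=N^{-4}\Delta^2z$ and $v=z+Pw$. Integration by parts gives
$$
L(Pw)=\int\chi|\nabla Pw|^2+N^{-4}\big\la\Delta(\chi\nabla z)+\nabla(\chi F(v)),\nabla\Delta z\big\ra.
$$
Expand $\Delta(\chi\nabla z)$, and drop the nonnegative terms $\int\chi|\nabla Pw|^2$ and $N^{-4}\int\chi|\nabla\Delta z|^2$. Since $\|z\|_{H^s}\le\|v\|_{H^s}$, this leaves
$$
L(Pw)\ge-CN^{-4}\big(\|v\|_{H^2}+\|F(v)\|_{H^1}\big)\|v\|_{H^3}\ge-C\mu^{3/2}N^{-1}=-C\eta^3.
$$
Multiply by $\kappa>0$ and add the three contributions.
\end{proof}

\begin{proposition}[high-frequency bound]\label{P:high}
If $N_0=N_0(A)$ is large enough, then \eqref{E:boot} holds and $|E(u)-E(v)|\lesssim1$ for all $0\le t<1$.
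\end{proposition}

\begin{proof}
Suppose that \eqref{E:boot} holds on $[0,t]$. On this interval Lemma \ref{L:size} and \eqref{E:GN1} give
\begin{gather*}
|\la F(v),w\ra|=N^{-4}|\la\nabla F(v),\nabla\Delta v\ra|\lesssim\eta^3,\\
\int\big(|v|^{p-1}|w|^2+|w|^{p+1}\big)\lesssim\mu^{1/2}N^{-1}+N^{1-p}\lesssim\eta^3.
\end{gather*}
Expanding $|v+w|^{p+1}$ to first order in $w$, we obtain
\begin{equation}\label{E:gap}
\int\big(|u|^{p+1}-|v|^{p+1}\big)=O(\eta^3),\qquad E(u)-E(v)=\tfrac12y^2+O(\eta^3).
\end{equation}
Lemma \ref{L:energy} with $\chi=1$ and Lemma \ref{L:g} give $E(v(t))\ge E(v(0))-CN_0^{-1/3}$. Since $E(u)$ is conserved, \eqref{E:gap} yields
$$
y(t)^2\le y(0)^2+CN_0^{-1/3}\le(A+1)^2
$$
once $N_0$ is large. By continuity, \eqref{E:boot} holds on all of $[0,1)$, and hence so does \eqref{E:gap}.
\end{proof}

\section{Finite speed of propagation of the energy}\label{S:speed}

Fix $N_0$ as in Proposition \ref{P:high}. Implicit constants may now depend on $A$ and $R$. By mollifying the indicator function of $\Omega_{R/4}$, choose a smooth $0\le\phi\le1$ with $\phi=1$ on $\Omega$, $\supp\phi\subset\Omega_{R/2}$ and $\|\phi\|_{C^2}\lesssim1$. Set
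$$
\chi=1-\phi^4,\qquad X=\|\phi^2\nabla v\|_2.
$$

\begin{lemma}[flux estimate]\label{L:flux}
At any time when $\|v\|_{L^2(\supp\phi)}\le1$,
$$
\int|\nabla\chi||\nabla v||H|\lesssim N(1+X)^{3/2}.
$$
\end{lemma}

\begin{proof}
Since $|\nabla\chi|\lesssim\phi^3$, the integral is $\lesssim X\|\phi H\|_2$. Integration by parts and \eqref{E:Sob} give
$$
\|\phi\Delta v\|_2^2=-\la\nabla\Delta v,\phi^2\nabla v\ra-2\la\phi\Delta v,\nabla\phi\cdot\nabla v\ra\lesssim N^2X+\mu\|\phi\Delta v\|_2,
$$
so $\|\phi\Delta v\|_2^2\lesssim N^2X+\mu^2$. By Cauchy--Schwarz, Lemma \ref{L:weighted} and \eqref{E:GN1},
$$
\|\phi F(v)\|_2^2\le\Big(\int\phi^4|v|^{p+1}\Big)^{1/2}\Big(\int|v|^{3p-1}\Big)^{1/2}\lesssim(1+X)\mu^3.
$$
As $\mu^3\le N^2$, it follows that $\|\phi H\|_2\lesssim N(1+X)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Choose $0\le\zeta\le1$ equal to $1$ on $\Omega_{R/2}$ and to $0$ outside $\Omega_R$, with $|\nabla\zeta|\lesssim1$. The local mass identity gives
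\begin{equation}\label{E:mass}
\Big|\frac d{dt}\int\zeta|u|^2\Big|=\Big|2\Im\int\bar u\,\nabla\zeta\cdot\nabla u\Big|\lesssim\mu.
\end{equation}
By \eqref{E:small}, therefore, $\int\zeta|u(t)|^2\le\frac12+C\tau^{0.49}$. Since $\|w\|_2\lesssim N^{-1}$, there is $t_1=t_1(A,R)<1$ such that $\|v\|_{L^2(\supp\phi)}\le1$ on $[t_1,1)$. On $[0,t_1]$ the theorem follows from \eqref{E:rate}.

On $[t_1,1)$ consider the exterior energy
$$
\cE=E(u)-\int\chi\,e(v)=E(u)-E(v)+\int\phi^4e(v).
$$
Proposition \ref{P:high}, Lemma \ref{L:weighted} and $p+1\ge4$ imply
$$
\cE\ge\tfrac12X^2-\tfrac14\big(X+\|\nabla\phi\|_\infty\big)^2-C.
$$
Thus $(1+X)^2\lesssim\cE+C_1$ for a suitable $C_1=C_1(A,R)$. Conservation of $E(u)$ and Lemmas \ref{L:energy} and \ref{L:flux} now give
$$
\cE'\le CN(\cE+C_1)+Cg.
$$
Here $\int_0^1(N+g)\,dt\lesssim1$, and $|\cE(t_1)|\lesssim\mu(t_1)^2\lesssim1$ by \eqref{E:GN1}. Gronwall's inequality bounds $\cE$, and hence $X$, on $[t_1,1)$. Finally,
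\[
\|\nabla u\|_{L^2(\Omega)}\le X+\|\nabla w\|_2\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
It suffices to work on $[T_0,T)$, where \eqref{E:loglog} and \eqref{E:class} imply \eqref{E:rate}. The rescaled ground state in \eqref{E:profile} has mass $M(Q)$. It tends to zero weakly in $L^2(\R^d)$, and strongly in $L^2(|x-x_0|\ge R/2)$. Hence
$$
u(t)\to u^*\ \text{ in }L^2(|x-x_0|\ge R/2),\qquad M(u^*)=M(u)-M(Q)<\alpha^*.
$$
If $\alpha^*\le\frac12$, apply Theorem \ref{T:local} to $\Omega=\{|x-x_0|\ge R\}$, with $R/2$ in place of $R$.

The size of $\alpha^*$ is in fact immaterial. Choose $r\le R/4$ and $K\ge R$ so that $u^*$ has mass at most $\frac12$ on every ball of radius $2r$ and on $\{|x-x_0|\ge K\}$. Cover $\Omega$ by $\{|x-x_0|\ge K+r\}$ and finitely many balls of radius $r$ centered in $\Omega$. Theorem \ref{T:local}, with $r$ in place of $R$, applies to each of these sets.
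\end{proof}

\begin{remark}
A recent preprint of Zhang \cite[Theorem 1.2]{Zh} states that every finite-time $H^1$ blow-up solution converges in $L^2$ outside any neighborhood of a finite set $S$. Granting this, the covering argument shows that for $d=1,2$ every blow-up solution satisfying \eqref{E:rate}, of any mass, is bounded in $H^1$ away from $S$.
\end{remark}

\section{Application to concentration on a sphere in 3d}\label{S:sphere}

The functional $\cE$ involves the evolution of $v$ only on $\supp\chi$. For a radial solution of
\begin{equation}\label{E:3d}
i\partial_tu+\Delta u+|u|^4u=0,\qquad x\in\R^3,
\end{equation}
that concentrates on $|x|=1$, no commutator estimate is therefore needed near the origin, where \eqref{E:3d} is energy-critical. This gives a counterpart of the $H^1$ bound in \cite[Proposition 5.1]{HR}. The interior Strichartz bound of that proposition is neither assumed nor proved here.

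\begin{proposition}[exterior $H^1$ control]
For each $A$ there are $\epsilon_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $0<T'\le T\le\epsilon^{200}$. Let $u\in C([0,T');H^1(\R^3))$ be a radial solution of \eqref{E:3d}, conserving mass and energy, that satisfies \eqref{E:rate} and $\|u(0)\|_2\le A$. Suppose that $u(0)=u_1+u_2$ with $u_1,u_2$ radial and
$$
\|u_1\|_{H^3}\le\epsilon T^{-1.98},\qquad\|u_2\|_{H^1}\le\epsilon,\qquad\|u(0)\|_{H^1(||x|-1|\ge1/5)}\le\epsilon.
$$
Then $\|u(t)\|_{H^1(||x|-1|\ge1/2)}\le C\epsilon$ for $0\le t<T'$.
\end{proposition}

A smooth localized ring profile of bounded mass and width $\gtrsim T^{0.51}$ has $H^3$ norm $O(T^{-1.53})$, so it can serve as $u_1$.

\begin{proof}
Use \eqref{E:param} with $\tau=T-t$ and $N_0=1$, and the notation of the case $d=1$. The function $U=ru$ solves $iU_t+U_{rr}+r^{-4}F(U)=0$ for $r>0$, and conserves
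$$
E_*=\int_0^\infty\big(\tfrac12|U_r|^2-\tfrac16r^{-4}|U|^6\big)\,dr.
$$
As in \eqref{E:mass}, $\int_{|r-1|\ge1/4}|U|^2\lesssim\epsilon^2+T^{0.49}\lesssim\epsilon^2$.

Take smooth cutoffs $0\le\phi,\theta\le1$ on $\R$. Let $\phi=0$ for $|r-1|\le\frac14$ and $\phi=1$ for $|r-1|\ge\frac12$. Let $\theta=1$ for $|r-1|\le\frac34$ and $\theta=0$ for $|r-1|\ge\frac78$. Choose a real $\omega\in C_c^\infty(\R)$ equal to $r^{-4}$ on $\supp\theta$. Then $V=\theta U$ satisfies
$$
iV_t+V_{rr}+\omega F(V)=G,\qquad\|G\|_2\lesssim\mu^2,\qquad\supp G\subset\{|r-1|\ge\tfrac34\}.
$$
Define $v,w,y,X,\chi$ as before, with $V$ in place of $u$, and put
\begin{gather*}
D^2=X^2+y^2+\int_0^\infty(1-\theta^2)|U_r|^2,\\
\cE=E_*-\int\chi\big(\tfrac12|v_r|^2-\tfrac16\omega|v|^6\big).
\end{gather*}
Since $\theta U_r=v_r+w_r-\theta'U$, we have $Y:=\|\phi^2U_r\|_{L^2(0,\infty)}\lesssim D+\epsilon$. The symbol of $1-P^2$ is at most $\min(1,2N^{-4}\xi^4)$, so the hypotheses on $u_1,u_2$ give $y(0)\lesssim\epsilon$. Hardy's inequality and $X\le\|\phi^2V_r\|_2+y$ then give $D(0)\lesssim\epsilon$.

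Work on an interval $[0,t]$ where $D\le1$, so that Lemma \ref{L:size} applies. From $\int|V_r|^2=\int\theta^2|U_r|^2-\int\theta\theta''|U|^2$ we get
$$
\cE=\tfrac12D^2-\tfrac16\int_0^\infty\phi^4r^{-4}|U|^6-\tfrac16\int\chi\omega\big(|V|^6-|v|^6\big)+O(\epsilon^2).
$$
The last integral is $O(\eta^3)=O(\epsilon^2)$, by the proof of \eqref{E:gap} with $\chi\omega F(v)$ in place of $F(v)$. In the first integral, the region $r\le\frac12$ contributes $O(Y^6)$, by Hardy's inequality and $|U|^2\le rY^2$. The region $r\ge\frac12$ contributes $\lesssim\epsilon^2\|\phi^2|U|^2\|_\infty^2\lesssim\epsilon^2$, as in Lemma \ref{L:weighted}. Hence
\begin{equation}\label{E:coercive}
\cE=\tfrac12D^2+O(D^6+\epsilon^2).
\end{equation}

Replace $F$ by $\omega F$ in Lemmas \ref{L:comm} and \ref{L:energy}. Two new contributions appear. In $\rho$, the terms with a derivative on $\omega$ have norm
$$
\lesssim N^{-4}\|F(v)\|_{H^3}\lesssim N^{-4}\|v\|_\infty^4\|v\|_{H^3}\lesssim W^4N^{-2},
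$$
which is within the stated bound. In $\partial_tv$ there is the extra term $-iPG$. The kernel of $P$ is $O(Ne^{-N|r|/\sqrt2})$ and $\dist(\supp\chi,\supp G)\ge\frac14$, so
$$
|L(iPG)|\lesssim N\mu^{5/2}e^{-N/6}\lesssim1.
$$
The proof of Lemma \ref{L:flux} is unchanged, and it applies because $\|v\|_{L^2(\supp\phi)}\lesssim\epsilon$. Since $g\lesssim N$ when $d=1$, we conclude that $\cE'\le CN$.

Now $\int_0^TN\,dt=100\,T^{0.01}\le100\,\epsilon^2$, so \eqref{E:coercive} gives $D^2\lesssim\epsilon^2+D^6$. For small $\epsilon_0$, continuity yields $D\lesssim\epsilon$ on $[0,T')$. Thus $Y\lesssim\epsilon$, and the claim follows from $ru_r=U_r-U/r$, the exterior mass bound, and Hardy's inequality on $(0,\frac12)$.
\end{proof}

\end{document}
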